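\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\loc{\mathrm{loc}}
\newcommand\rank{\mathrm{rank}}
\newcommand\Merge{\mathsf{merge}}

\begin{document}

\title{A Leader-Based Synthesis of Asynchronous Automata from Fair
Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Leader-Based Synthesis of Asynchronous Automata}
\institute{}
\maketitle

\begin{abstract}
An asynchronous automaton (AA) is a network of finite-state processes
that pool their states whenever they perform a common action. By
Zielonka's theorem, every deterministic finite-state automaton (DFA) in
which independent actions commute has an equivalent deterministic AA.
B\'erard, Monmege, Srivathsan and Sur proved that
$O(nk|\Sigma|^{3k-3})$ states per process suffice when the DFA has $n$
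states and is $k$-fair, meaning that no process stays idle during $k$
consecutive actions of an accepted word. Their proof aligns and cuts
Foata normal forms of partial orders. We give a shorter proof that only
manipulates words. One process, the leader, puts the actions in order as
it learns about them, and the others copy this order. The proof also
improves the bound to $2nk|\Sigma|^{2k-2}$.
\end{abstract}

\section{Introduction}

Asynchronous automata (AA) model distributed systems in which each
action involves a fixed set of processes. The participants of an action
read and update each other's states, and the remaining processes notice
nothing. Suppose, for instance, that $a$ is shared by processes $1$ and
$2$, that $b$ is shared by $2$ and $3$, and that $c$ is local to $3$. No
process can tell $ac$ from $ca$, so a specification such as
$(b(ac+ca))^*$ has to treat both orders alike.

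Zielonka's theorem~\cite{Zie87} says that this is the only obstacle: a
regular language closed under such commutations is recognised by a
deterministic AA. The general constructions rely on elaborate
bookkeeping of the latest information held by each
process~\cite{CMZ93,MS97,GGMW10}, or on a translation through
logic~\cite{AGKW24}. Much simpler ones are available when communication
follows a tree~\cite{KM13}, or is tree-like~\cite{LMP26}.

B\'erard, Monmege, Srivathsan and Sur~\cite{BMSS25} restrict the
specification instead of the architecture. They consider $k$-fair DFA,
where any $k$ consecutive actions of an accepted word involve every
process, and obtain $O(nk|\Sigma|^{3k-3})$ local states from a DFA with
$n$ states, whatever the number of processes. To our knowledge, theirs
is the only proof of this bound so far. It represents the knowledge of a
process, its \emph{view}, by a partial order in Foata normal form. It
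shows that this normal form is compatible with ideals and unions, and
that fairness makes the normal forms of the views agree outside their
last steps. Three automata are then built in turn. The first stores
whole views, the second cuts them and counts the forgotten letters, and
the third counts modulo $2k$.

The normal form is needed because processes learn about independent
actions in different orders, and must still agree on a common past. In
this article, we let one process, the \emph{leader}, choose the order.
Every process keeps a word, its \emph{log}. At a synchronisation, the
participants adopt the log that has the most recent news from the
leader, and append the letters it lacks. This simplifies the proof in
three ways.
\begin{itemize}
\item Logs share long prefixes because these prefixes are copied from
  the leader. No partial order or normal form is involved.
\item The only estimate is that a word made of at most $k-1$ shared
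  letters and at most $k-1$ other letters has length at most $2k-2$.
\item Logs are only copied and extended. A local state can therefore be
  the state of an ordinary DFA reading the log, and there is no cutting
  operation to define or verify.
\end{itemize}

Several ingredients are borrowed. From~\cite{BMSS25} we keep the plan of
compressing an infinite AA into a DFA state, a modulo counter and a
bounded suffix, and the observation that what a process has missed is a
factor in which it is idle. Compressing histories compatibly with
synchronisation is the idea behind asynchronous mappings~\cite{CMZ93}.
Logs made of a prefix ordered by a primary site, followed by a tentative
suffix, are used in the replicated storage system Bayou~\cite{Bayou95}.
Our subtraction of words is the classical residual
operation~\cite{Kel75,Sta89}. The contribution here is to use such logs
for the synthesis of AA. No result of~\cite{BMSS25} is assumed.

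Section~\ref{sec:prelim} explains how to merge words, and
Section~\ref{sec:fair} recalls fairness. The construction is in
Section~\ref{sec:main}. The lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

A \emph{distributed alphabet} $(\Sigma,\loc)$ consists of a finite
non-empty alphabet $\Sigma$ and a map assigning to each letter $a$ a
non-empty subset $\loc(a)$ of a finite set $P$ of processes. We write
$\Sigma_p=\{a\mid p\in\loc(a)\}$, and $\pi_p(u)$ for the word obtained
from $u$ by keeping only the letters of $\Sigma_p$. The word $u$ is
\emph{$p$-free} if $\pi_p(u)=\varepsilon$.

\paragraph*{Traces.}
Letters $a$ and $b$ are \emph{independent} if
$\loc(a)\cap\loc(b)=\emptyset$. We write $u\sim v$ if $v$ is obtained
from $u$ by repeatedly swapping adjacent independent letters. The
classes of $\sim$ are the \emph{traces}. The classical projection
lemma~\cite{CP85}, whose proof is recalled in Appendix~\ref{app:words},
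states that
\begin{equation}\label{eq:proj}
  u\sim v \quad\Longleftrightarrow\quad
  \pi_p(u)=\pi_p(v)\text{ for all }p\in P.
\end{equation}
We write $u\preceq w$ if $\pi_p(u)$ is a prefix of $\pi_p(w)$ for all
$p\in P$.

\paragraph*{Merging words.}
Let $|u|_a$ be the number of occurrences of $a$ in $u$. The word $v-u$
is obtained from $v$ by erasing, for each letter $a$, the first $|u|_a$
occurrences of $a$ (all of them if there are fewer). The \emph{merge} of
$u$ and $v$ is
\[ u\sqcup v \;=\; u\,(v-u). \]
For instance, $ba\sqcup bc=bac$ and $bc\sqcup ba=bca$. Iterated merges
are evaluated from left to right. Directly from the definitions, a
common prefix plays no role:
\begin{equation}\label{eq:prefix}
  xv-xu=v-u, \qquad xu\sqcup xv=x\,(u\sqcup v).
\end{equation}

\begin{lemma}\label{lem:words}
Let $u,v\preceq w$.
\begin{itemize}
\item[(a)] For all $p\in P$, $\pi_p(u\sqcup v)$ is the longer of
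  $\pi_p(u)$ and $\pi_p(v)$.
\item[(b)] There is a word $x$ such that $v\sim x\,(v-u)$.
\end{itemize}
\end{lemma}

Taking $v=w$ in (a), we see from~\eqref{eq:proj} that $u\preceq w$
implies $w\sim u\,(w-u)$.

\paragraph*{Automata.}
A DFA $\A=(Q,\Sigma,q_0,\delta,Q_f)$ may have a partial transition
function. It has the \emph{diamond property} if
$\delta(q,ab)=\delta(q,ba)$ for all states $q$ and independent letters
$a,b$. Its language $L(\A)$ is then closed under $\sim$, and this is the
only consequence of the diamond property that we use.

\begin{definition}
A finite AA $\B$ over $(\Sigma,\loc)$ consists of a finite set $Q_p$ of
local states for each $p\in P$, a function
$\delta_a\colon\prod_{p\in\loc(a)}Q_p\to\prod_{p\in\loc(a)}Q_p$ for each
$a\in\Sigma$, an initial tuple in $\prod_{p\in P}Q_p$, and a set
$F\subseteq\prod_{p\in P}Q_p$ of final tuples.
\end{definition}

Reading $a$ applies $\delta_a$ to the components in $\loc(a)$ and leaves
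the others unchanged. The language $L(\B)$ is the set of words leading
from the initial tuple to $F$. It is closed under $\sim$, so $\A$ and
$\B$ accept the same traces exactly when $L(\A)=L(\B)$.

\section{Fair specifications}\label{sec:fair}

\begin{definition}[\cite{BMSS25}]
Let $k\geq1$. A DFA with the diamond property is \emph{$k$-fair} if
every process takes part in every word of length at least $k$ that
labels a path from a reachable state to a co-reachable state (one from
which a final state can be reached).
\end{definition}

Fix a $k$-fair DFA $\A$. Call a word \emph{live} if it is a prefix of a
word of $L(\A)$. The definition says that, for every process $p$,
\begin{equation}\label{eq:fair}
  \text{a $p$-free suffix of a live word has length at most $k-1$.}
\end{equation}
Liveness is preserved by $\sim$ and by taking prefixes. Hence, if
$u\preceq w$ and $w$ is live, then $u$ is live.

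\begin{example}\label{ex:running}
Let $\loc(a)=\{1,2\}$, $\loc(b)=\{2,3\}$ and $\loc(c)=\{3\}$. The
language $(b(ac+ca))^*$ is recognised by the DFA with initial and final
state $q_0$ and transitions
\[
 q_0\xrightarrow{b}q_1,\qquad
 q_1\xrightarrow{a}q_2\xrightarrow{c}q_0,\qquad
 q_1\xrightarrow{c}q_3\xrightarrow{a}q_0 .
\]
The longest factor of a live word that avoids some process is $cbc$, so
this DFA is $4$-fair.
\end{example}

A word that contains all the actions of one process cannot lag far
behind a live word.

\begin{lemma}\label{lem:lag}
Let $u,v\preceq w$, with $v$ live. If $\pi_p(u)=\pi_p(w)$ for some
process $p$, then $|v-u|\leq k-1$.
\end{lemma}

\section{Zielonka's theorem for fair trace languages, with a leader}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\A$ be a $k$-fair DFA over $(\Sigma,\loc)$ with $n$ states and the
diamond property. One can construct a finite AA $\B$ over
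$(\Sigma,\loc)$ with $L(\B)=L(\A)$, in which each process has at most
$2nk|\Sigma|^{2k-2}$ local states.
\end{theorem}

Since $2k-2\leq 3k-3$, this implies the bound $O(nk|\Sigma|^{3k-3})$ of
\cite[Theorem~2]{BMSS25}. We first describe the logs, then show that
they differ only near their ends, and finally replace them by finite
summaries.

Fix a letter $\sharp\in\Sigma$ and a process $r\in\loc(\sharp)$, the
\emph{leader}. Fix also a total order on $P$ in which $r$ comes first.
The \emph{rank} of a word $u$ is $\rank(u)=|\pi_r(u)|$. The \emph{head}
of $u$ is its shortest prefix of the same rank. Thus the head is empty
or ends with a letter of $\Sigma_r$, and the rest of $u$ is $r$-free.

\smallskip
\noindent\textbf{Step 1. Logs.}
Each process $p$ holds a word $u_p$, its \emph{log}, which is initially
empty. Given a non-empty set $X\subseteq P$, list its members as
$p_1,\dots,p_m$ by decreasing rank of their logs, breaking ties with the
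fixed order, and let
\[ u_X=u_{p_1}\sqcup u_{p_2}\sqcup\dots\sqcup u_{p_m}. \]
When a letter $a$ is read, every process of $\loc(a)$ replaces its log
by $u_{\loc(a)}\,a$.

\begin{example}
Take $\sharp=a$ and $r=1$ in Example~\ref{ex:running}. The logs evolve
as follows on the input $bcabca$.
\[
\begin{array}{c|c|c|c|c|c|c}
    & b & c & a & b & c & a\\ \hline
u_1 & \ \varepsilon\ & \varepsilon & ba & ba & ba & \ bacba\ \\
u_2 & b & b & \ ba\ & \ bacb\ & bacb & bacba\\
u_3 & b & \ bc\ & bc & bacb & \ bacbc\ & bacbc
\end{array}
\]
At the second $b$, process $3$ gives up its log $bc$ for the log $ba$,
which has a higher rank. The missing $c$ is appended, and then $b$.
\end{example}

\begin{lemma}\label{lem:logs}
After any input $w$, the following hold for all $p\in P$:
\begin{itemize}
\item[(a)] $u_p\preceq w$ and $\pi_p(u_p)=\pi_p(w)$;
\item[(b)] the head of $u_p$ is a prefix of $u_r$.
\end{itemize}
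\end{lemma}

From (a) and repeated use of Lemma~\ref{lem:words}(a), we get that for
all $p\in P$,
\begin{equation}\label{eq:longest}
  \pi_p(u_X)\text{ is the longest of the words }\pi_p(u_{p'})
  \text{ with }p'\in X.
\end{equation}
In particular, $u_{p'}\preceq u_X$ for $p'\in X$, and $u_P\sim w$.

\smallskip
\noindent\textbf{Step 2. Live logs differ only near their ends.}
The next lemma is the only place where the construction needs fairness.
It concerns the logs reached after an arbitrary input, which need not
itself be live or fair.

\begin{lemma}\label{lem:close}
Let $u_p$ and $u_{p'}$ be live logs with $\rank(u_p)\geq\rank(u_{p'})$,
and let $x$ be the head of $u_{p'}$. Then $u_p=xy$ for a word $y$ with
$|y|\leq 2k-2$ and $\rank(y)\leq k-1$.
\end{lemma}

\noindent\textbf{Step 3. Summaries.}
The \emph{summary} of a live word $u$ is the triple
\[
 \sigma(u)=\bigl(\,\delta(q_0,u),\quad \rank(u)\bmod(2k-1),\quad
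 \text{the last $2k-2$ letters of }\sharp^{2k-2}u\,\bigr).
\]
Its second component is the \emph{counter}, and its third is the
\emph{window}. If $u$ is not live, we set $\sigma(u)=\bot$. Summaries
belong to the set
\[
 S=\bigl(Q\times\{0,\dots,2k-2\}\times\Sigma^{2k-2}\bigr)\cup\{\bot\}.
\]
They are the states of a DFA. On reading $a$, it applies $\delta$, adds
$\rank(a)$ to the counter, and shifts $a$ into the window. It moves to
the sink $\bot$ instead if $\delta$ is undefined or yields a state that
is not co-reachable. Writing $s\cdot z$ for the state reached from $s$
on the word $z$, we have $\sigma(uz)=\sigma(u)\cdot z$.

For a non-empty $X\subseteq P$, we define $\Merge_X\colon S^X\to S$ by
the following instructions, applied to a tuple $(s_p)_{p\in X}$.
\begin{enumerate}
\item If some $s_p$ is $\bot$, return $\bot$.
\item Read the difference of any two counters as an integer between
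  $-(k-1)$ and $k-1$. Using these integers as differences of ranks, list
  $X$ as $p_1,\dots,p_m$ as in Step~1. Let $d_i$ be the difference
  between $p_i$ and $p_m$.
\item Let $y_i$ be the longest suffix of rank $d_i$ of the window of
  $p_i$.
\item Write $y_1\sqcup\dots\sqcup y_m=y_1z$, and return
  $s_{p_1}\cdot z$.
\end{enumerate}
If instruction 2 or 3 cannot be carried out, return $\bot$. The proof of
the next lemma shows that this never happens in a run.

\begin{lemma}\label{lem:merge}
After any input, $\Merge_X\bigl((\sigma(u_p))_{p\in X}\bigr)=\sigma(u_X)$
for every non-empty $X\subseteq P$.
\end{lemma}

\begin{example}
In the running example, windows have length $6$ and counters are taken
modulo $7$. After the input $(bca)^7$, we have $u_2=b(acb)^6a$ and
$u_3=b(acb)^6c$, with summaries $(q_2,0,cbacba)$ and $(q_3,6,cbacbc)$.
Since $0-6\equiv1\pmod 7$, process $2$ is ahead by one. Hence $y_1=cba$,
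$y_2=cbc$ and $z=c$. The merged summary is
$(q_2,0,cbacba)\cdot c=(q_0,0,bacbac)$.
\end{example}

\paragraph*{The automaton.}
In $\B$, every process has state set $S$ and starts in
$\sigma(\varepsilon)$. The function $\delta_a$ sends every process of
$X=\loc(a)$ to the state $\Merge_X((s_p)_{p\in X})\cdot a$. A tuple is
final if its image under $\Merge_P$ is a triple whose first component
lies in $Q_f$.

By Lemma~\ref{lem:merge} and induction on the input $w$, each process
$p$ is in state $\sigma(u_p)$ after reading $w$. The same lemma, with
$X=P$, shows that $\B$ accepts $w$ if and only if $u_P\in L(\A)$. Since
$u_P\sim w$, this holds if and only if $w\in L(\A)$. Finally,
\[ |S|=n(2k-1)|\Sigma|^{2k-2}+1\leq 2nk|\Sigma|^{2k-2}, \]
which proves Theorem~\ref{thm:main}.\qed

\section{Conclusion}

Under bounded fairness, news from any one process reaches all the others
quickly, so this process can order the actions on behalf of everyone.
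This reduces the synthesis of AA to merging words of bounded length, and
lowers the exponent in the number of local states from $3k-3$ to $2k-2$.
We do not know whether the new exponent is optimal. It would also be
natural to try the same approach on the tree-of-bags architectures
of~\cite{BMSS25}, with the outer process of each bag as its leader.

\begin{thebibliography}{99}

\bibitem{AGKW24}
Adsul, B., Gastin, P., Kulkarni, S., Weil, P.: Propositional dynamic
logic and asynchronous cascade decompositions for regular trace
languages. arXiv:2405.11308 (2024)

\bibitem{BMSS25}
B\'erard, B., Monmege, B., Srivathsan, B., Sur, A.: Synthesising
asynchronous automata from fair specifications. arXiv:2504.14623 (2025)

\bibitem{CMZ93}
Cori, R., M\'etivier, Y., Zielonka, W.: Asynchronous mappings and
asynchronous cellular automata. Inf. Comput. \textbf{106}(2), 159--202
(1993)

\bibitem{CP85}
Cori, R., Perrin, D.: Automates et commutations partielles. RAIRO
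Inform. Th\'eor. \textbf{19}(1), 21--32 (1985)

\bibitem{GGMW10}
Genest, B., Gimbert, H., Muscholl, A., Walukiewicz, I.: Optimal
Zielonka-type construction of deterministic asynchronous automata. In:
ICALP 2010. LNCS, vol.~6199, pp. 52--63. Springer (2010)

\bibitem{Kel75}
Keller, R.M.: A fundamental theorem of asynchronous parallel
computation. In: Parallel Processing. LNCS, vol.~24, pp. 102--112.
Springer (1975)

\bibitem{KM13}
Krishna, S., Muscholl, A.: A quadratic construction for Zielonka
automata with acyclic communication structure. Theor. Comput. Sci.
\textbf{503}, 109--114 (2013)

\bibitem{LMP26}
Lehaut, M., Muscholl, A., Piterman, N.: From trees to tree-like:
distribution and synthesis for asynchronous automata. arXiv:2601.14078
(2026)

\bibitem{MS97}
Mukund, M., Sohoni, M.: Keeping track of the latest gossip in a
distributed system. Distrib. Comput. \textbf{10}(3), 137--148 (1997)

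\bibitem{Sta89}
Stark, E.W.: Connections between a concrete and an abstract model of
concurrent systems. In: MFPS 1989. LNCS, vol.~442, pp. 53--79. Springer
(1990)

\bibitem{Bayou95}
Terry, D.B., Theimer, M.M., Petersen, K., Demers, A.J., Spreitzer, M.J.,
Hauser, C.H.: Managing update conflicts in Bayou, a weakly connected
replicated storage system. In: SOSP 1995, pp. 172--182. ACM (1995)

\bibitem{Zie87}
Zielonka, W.: Notes on finite asynchronous automata. RAIRO Inform.
Th\'eor. Appl. \textbf{21}(2), 99--135 (1987)

\end{thebibliography}

\appendix

\section{Proofs for Sections~\ref{sec:prelim} and~\ref{sec:fair}}
\label{app:words}

\begin{proof}[of the projection lemma~\eqref{eq:proj}]
Swapping independent letters changes no projection. Conversely, let $u$
and $v$ have the same projections, and hence the same letters. If
$u=au'$, write $v=xay$ with no $a$ in $x$. For $p\in\loc(a)$, the word
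$\pi_p(v)$ starts with $a$, so $x$ is $p$-free. Thus $v\sim axy$, and
$u'\sim xy$ by induction on the length.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:words}]
Subtraction treats each letter separately, so
$\pi_p(v-u)=\pi_p(v)-\pi_p(u)$. Both $\pi_p(u)$ and $\pi_p(v)$ are
prefixes of $\pi_p(w)$. The occurrences erased from $\pi_p(v)$ therefore
form a prefix of it, namely the shorter of these two words. This
gives~(a). It also shows that, if $x$ is the subword of $v$ formed by
the erased occurrences, then $x\,(v-u)$ has the same projections as $v$.
This gives~(b).\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:lag}]
Since $\pi_p(v)$ is a prefix of $\pi_p(u)$, the word $v-u$ is $p$-free.
By Lemma~\ref{lem:words}(b), it is a suffix of a live word,
so~\eqref{eq:fair} applies.\qed
\end{proof}

\section{Proofs for Section~\ref{sec:main}}

\begin{proof}[of Lemma~\ref{lem:logs}]
Both claims hold for the empty input. Assume that they hold after $w$,
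so that~\eqref{eq:longest} holds too. Let $a$ be the next letter, and
let $X=\loc(a)$.

(a) By~\eqref{eq:longest}, $u_X\preceq w$, with equal projections on the
processes of $X$. Appending $a$ changes only these projections. Hence
$u_Xa\preceq wa$, again with equal projections on $X$. A process
$p\notin X$ keeps its log, and $\pi_p(wa)=\pi_p(w)$.

(b) Suppose that $r\in X$. By~(a), $u_r$ has maximal rank, so $p_1=r$.
The new log of $r$ thus extends the old one, and all members of $X$
receive this same word, so (b) is preserved. Suppose now that
$r\notin X$. Then $u_r$ is unchanged. The word $u_Xa$ extends $u_{p_1}$
and has the same rank, by~\eqref{eq:longest}. It therefore has the same
head as $u_{p_1}$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:close}]
By Lemma~\ref{lem:logs}(b), the heads of $u_{p'}$ and $u_p$ are the
shortest prefixes of $u_r$ of their respective ranks. So $x$ is a prefix
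of $u_p$. Write $u_p=xy$ and $u_{p'}=xy'$. The word $y'$ is $r$-free,
whence $|y'|\leq k-1$ by~\eqref{eq:fair}. By~\eqref{eq:prefix},
Lemma~\ref{lem:logs}(a) and Lemma~\ref{lem:lag},
\[ |y-y'|=|u_p-u_{p'}|\leq k-1. \]
Passing from $y$ to $y-y'$ erases at most $|y'|$ letters, none of which
is in $\Sigma_r$. Hence $|y|\leq 2k-2$ and
$\rank(y)=\rank(y-y')\leq k-1$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:merge}]
If some $u_p$ with $p\in X$ is not live, then neither is $u_X$, because
$u_p\preceq u_X$. Both sides are then $\bot$.

Otherwise, by Lemma~\ref{lem:close}, the ranks of any two of these logs
differ by at most $k-1$. The integers from $-(k-1)$ to $k-1$ are
distinct modulo $2k-1$, so instruction~2 finds the true differences and
the list $p_1,\dots,p_m$ of Step~1.

Let $x$ be the head of $u_{p_m}$. By Lemma~\ref{lem:close}, the part of
$u_{p_i}$ that follows $x$ is a suffix of the window of $p_i$. This
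suffix has rank $d_i$. If a letter precedes it in the window, that
letter is the last one of $\sharp^{2k-2}x$, and so belongs to
$\Sigma_r$. It is therefore the longest suffix of rank $d_i$, which
means that $u_{p_i}=xy_i$. By~\eqref{eq:prefix},
\[ u_X=x\,(y_1\sqcup\dots\sqcup y_m)=xy_1z=u_{p_1}z, \]
and thus $\sigma(u_X)=\sigma(u_{p_1})\cdot z$, which is the value
returned.\qed
\end{proof}

\end{document}
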